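\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HH}{\mathrm H}
\newcommand{\ZZ}{\mathrm Z}

\begin{document}
\begin{center}
{\large\bfseries A Chase theorem for Gorenstein flat modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
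\end{center}

\bigskip
\centerline{\bfseries Abstract}
\begingroup
\leftskip10truemm \rightskip10truemm \noindent
We characterize, in terms of finitely presented modules, the rings over
which direct products of Gorenstein flat modules are Gorenstein flat.
The characterization covers all commutative rings, all left coherent rings
and all countable rings. It requires that the ring be right coherent and
that each finitely presented right module embed into another one by a map
satisfying a transfinite nilpotence condition. Equivalently, the ring is right
coherent and character modules of pure injective Gorenstein injective modules
are Gorenstein flat.
Pure injectivity cannot be omitted here: we construct a countable right
artinian ring whose Gorenstein flat left modules are all projective, but
whose Gorenstein injective right modules are not closed under direct sums.
We also construct a two-sided artinian ring for which closure under direct
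products holds on exactly one side.
For the polynomial ring in countably many variables over a commutative
noetherian ring $B$, closure holds if and only if $B$ is Gorenstein.
It follows that, unlike coherence, the property is not Borel among countable
commutative rings.
\par
\endgroup

\section{Introduction}

All rings are associative and have an identity. For a ring $R$, an
$R$-module means a left module, and right modules are treated as modules
over the opposite ring $R^{\op}$. The class of Gorenstein flat $R$-modules
is denoted by $\GF(R)$, and $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$.

Chase's theorem turns a question on large modules into one on finitely
presented modules: flat $R$-modules are closed under direct products exactly
when $R$ is right coherent (see \cite[Theorem 2.1]{Chase}).
The corresponding question for $\GF(R)$ was raised for commutative rings by
Christensen, Foxby and Holm (see \cite[Problem 4.12]{Survey}).
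It is the same as asking when every module has a Gorenstein flat preenvelope
(see \cite{Iacob}).

Right coherence is necessary, by a result of \v{S}aroch and
\v{S}\v{t}ov\'i\v{c}ek \cite[Proposition 4.13]{SS}. Dai and Hu showed that it
is not sufficient (see \cite[Theorem 1.1]{DH}). They also gave equivalent
conditions in terms of large test modules, chosen by means of the Gorenstein
classes themselves (see \cite[Theorem 1.3]{DH}).
A dualizing complex is sufficient for commutative noetherian rings
(see \cite[Theorem 5.7]{CFH}). Iacob proved that it is sufficient for $R$ to be
right coherent with $J^+\in\GF(R)$ for every Ding injective $R^{\op}$-module $J$
(see \cite{Iacob}). Over a right noetherian ring, the Ding injective
$R^{\op}$-modules are the Gorenstein injective ones. Hua, Li and Zhang showed
that Iacob's condition can fail for a commutative noetherian ring
(see \cite{HLZ}).

Our main result is a necessary and sufficient condition which, like Chase's,
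mentions only finitely presented modules.
Let $R$ be right coherent, and let $\cD$ be the bounded derived category of
finitely presented $R^{\op}$-modules. A morphism in $\cD$ is a \emph{ghost} if
it induces zero on cohomology. We define the \emph{negligible} morphisms to be
the smallest class of morphisms $f:C\to C'$ in $\cD$ obeying the following rules.
\begin{enumerate}
\item[(N0)] Zero morphisms are negligible.
\item[(N1)] If $fs$ is negligible for \emph{some} $s:B\to C$ with perfect cone,
then $f$ is negligible.
\item[(N2)] If $fg$ is negligible for \emph{every} ghost $g:B\to C$,
then $f$ is negligible.
\end{enumerate}
For example, let $f:N\to N'$ be a map of finitely presented modules.
If $N'$ has finite projective dimension, then $f$ is negligible by (N1).
If $N'$ is injective, then $f$ is negligible by (N2).
In general the rules are iterated transfinitely, and negligibility is a form of
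T-nilpotence (see Remark~\ref{rmk:towers}).

\begin{theorem}\label{thm:main}
Let $R$ be a ring, and consider the following conditions.
\begin{enumerate}
\item The class $\GF(R)$ is closed under direct products.
\item The ring $R$ is right coherent, and every finitely presented
$R^{\op}$-module admits a negligible monomorphism into a finitely presented
$R^{\op}$-module.
\item The ring $R$ is right coherent, and $J^+$ is Gorenstein flat for every
pure injective Gorenstein injective $R^{\op}$-module $J$.
\end{enumerate}
Then $(2)\Leftrightarrow(3)\Rightarrow(1)$. The three conditions are equivalent
if every finitely generated left ideal of $R$ is countably presented.
Consequently, they are equivalent if $R$ is commutative, left coherent, or
countable.
\end{theorem}

Thus Theorem~\ref{thm:main} answers the question of Christensen, Foxby and Holm
for every commutative ring. For arbitrary rings, condition~(2) is sufficient but
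not necessary for~(1), by Proposition~\ref{prop:boolean}.
We also obtain the Gorenstein form of Chase's theorem on projective modules
\cite[Theorem 3.3]{Chase}.

\begin{corollary}\label{cor:projective}
Let $R$ be commutative, left coherent, or countable. Then Gorenstein projective
$R$-modules are closed under direct products if and only if $R$ is left perfect
and satisfies condition~\textup{(2)} of Theorem~\ref{thm:main}.
\end{corollary}

Every Artin algebra satisfies condition~(2), because injective envelopes of
finitely generated modules are finitely generated. Artinian rings behave
differently.

\begin{theorem}\label{thm:artinian}
\leavevmode
\begin{enumerate}
\item There is a left and right artinian ring $R$ such that $\GF(R^{\op})$ is
closed under direct products, while some Gorenstein projective $R$-module has a
countable power of infinite Gorenstein flat dimension.
\item There is a countable right artinian ring $R$ such that every Gorenstein
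flat $R$-module is projective, while some Gorenstein injective $R^{\op}$-module
$G$ has a countable direct sum $G^{(\mathbb N)}$ of infinite Gorenstein injective
dimension.
\end{enumerate}
\end{theorem}

Over these rings, Gorenstein flat and Gorenstein projective $R$-modules coincide.
Hence part~(1) shows that the Gorenstein analogues of both of Chase's theorems
fail over artinian rings, and that the property is not left--right symmetric.
In part~(2), every $R$-module has a Gorenstein flat preenvelope, but the
Gorenstein injective $R^{\op}$-modules are not precovering. Moreover, $G$ is not
injective, so $G^+$ is not flat and hence not Gorenstein flat.
Thus the converse of Iacob's theorem is false. Under the hypothesis of
Theorem~\ref{thm:main}, it becomes true when restricted to pure injective
modules. The ring in part~(2) is not left noetherian, and we do not know whether
a two-sided noetherian example exists.

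Our last result concerns commutative rings. A noetherian ring is called
Gorenstein if its localizations at prime ideals are.

\begin{theorem}\label{thm:commutative}
\leavevmode
\begin{enumerate}
\item Let $B$ be a commutative noetherian ring. Then $\GF(B[x_1,x_2,\ldots])$ is
closed under direct products if and only if $B$ is Gorenstein.
\item The countable commutative coherent rings $R$ for which $\GF(R)$ is closed
under direct products do not form a Borel set. In particular, they are not
singled out by a sentence of $\mathcal L_{\omega_1\omega}$.
\item For every infinite regular cardinal $\kappa$, there is a commutative
coherent ring $R$ of cardinality $\kappa$ such that $\GF(R)$ is closed under
direct products with fewer than $\kappa$ factors, but not with $\kappa$ factors.
\end{enumerate}
\end{theorem}

Coherence is expressed by a sentence of $\mathcal L_{\omega_1\omega}$.
By part~(2), no condition of that kind can replace the transfinite condition in
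Theorem~\ref{thm:main}. By part~(3), the bound $|R|+\aleph_0$ on the number of
factors in \cite[Theorem 4.2]{DH} cannot be lowered.

Ghosts are studied systematically in \cite{JDC}. Our proof of
Theorem~\ref{thm:main} takes direct limits of duals of projective resolutions
along sequences of ghosts. These duals are the compact objects found by
J{\o}rgensen and Neeman in the homotopy category of projective modules
(see \cite{Jorgensen,Neeman}). The implication $(3)\Rightarrow(2)$ also uses
Krause's theory of purity \cite{Krause00}.

Section~\ref{sec:prelim} collects the required facts on complexes and purity.
Section~\ref{sec:criterion} identifies the negligible morphisms and contains the
proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:projective}.
Theorem~\ref{thm:artinian} is proved in Section~\ref{sec:artinian}, and
Theorem~\ref{thm:commutative} in Section~\ref{sec:commutative}.

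\section{Preliminaries}\label{sec:prelim}

Complexes are indexed cohomologically. We write $\ZZ^n$ and $\HH^n$ for cycles
and cohomology, and $\HH$ for total cohomology.

\subsection{Gorenstein modules}

An acyclic complex $Y$ of flat $R$-modules is \emph{F-totally acyclic} if
$E\otimes_RY$ is acyclic for every injective $R^{\op}$-module $E$.
An acyclic complex $X$ of injective $R^{\op}$-modules is \emph{totally acyclic}
if $\Hom_{R^{\op}}(E,X)$ is acyclic for every such $E$.
The cycles of these complexes are the \emph{Gorenstein flat} and the
\emph{Gorenstein injective} modules, respectively.
\emph{Gorenstein projective} modules are defined dually to Gorenstein injective
ones.

For injective $E$, the functors $\Tor_i^R(E,-)$ with $i\ge1$ vanish on $\GF(R)$.
Hence an acyclic complex of flat modules with Gorenstein flat cycles is F-totally
acyclic. Call a complex \emph{periodic} if it has the same term and the same
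differential in all degrees. Suppose that a periodic acyclic complex of flat
modules, with cycle $G$, is not F-totally acyclic. Then $\Tor_i^R(E,G)\ne0$ for
some injective $E$ and all $i\ge1$, so $G$ has infinite Gorenstein flat dimension.
The same argument with $\Ext$ applies to periodic acyclic complexes of injective
modules.

\subsection{Character modules and purity}

In this subsection, $R$ is right coherent. Character modules of flat $R$-modules
are injective, and character modules of injective $R^{\op}$-modules are flat.
For a finitely presented $R^{\op}$-module $N$, there is a natural isomorphism
\begin{equation}\label{eq:evaluation}
 N\otimes_RM^+\cong\Hom_{R^{\op}}(N,M)^+.
\end{equation}
A module $J$ is pure injective if and only if $J\to J^{++}$ splits.
A module is \emph{FP-injective} if it is pure in every module containing it.
Equivalently, $\Ext^1(N,-)$ vanishes on it for all finitely presented $N$.
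Direct limits of FP-injective $R^{\op}$-modules are FP-injective
(see \cite{EJ,Stenstrom} for these facts).

Let $X$ be a complex of injective $R^{\op}$-modules and $Y$ a complex of flat
$R$-modules. For a bounded complex $C$ of $R^{\op}$-modules, put
$$
 h_X(C)=\HH^0\Hom_{R^{\op}}(C,X).
$$
Both $h_X$ and $\HH^0(-\otimes_RY)$ vanish on bounded acyclic complexes.
They therefore define functors on the bounded derived category of all
$R^{\op}$-modules which take triangles to long exact sequences. Adjunction gives
\begin{equation}\label{eq:adjunction}
 h_{Y^+}(C)\cong\HH^0(C\otimes_RY)^+.
\end{equation}
We call $X$ \emph{pure injective} if the evaluation map $\eta:X\to X^{++}$ has a
left inverse up to homotopy. The complex $Y^+$ is always pure injective, and it
is totally acyclic if $Y$ is F-totally acyclic.

\begin{lemma}\label{lem:pure}
A totally acyclic complex $X$ of injective $R^{\op}$-modules is pure injective if
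and only if the module $J=\ZZ^0X$ is pure injective.
\end{lemma}

\begin{proof}
Let $U$ be an acyclic complex of injective modules. Every map $\ZZ^0U\to J$
extends to a chain map $U\to X$, uniquely up to homotopy. This is the usual
comparison argument. It uses injectivity of the terms of $X$ in nonnegative
degrees, and acyclicity of $\Hom_{R^{\op}}(U^n,X)$ in negative degrees.
If $J$ is pure injective, extend a retraction $J^{++}\to J$ to $r:X^{++}\to X$.
Then $r\eta$ is homotopic to $1_X$ by uniqueness.

Conversely, let $r\eta$ be homotopic to $1_X$. Then $1_J-\ZZ^0(r\eta)$ factors
through the injective module $X^{-1}$, and hence through the monomorphism
$J\to J^{++}$. So this monomorphism splits.
\end{proof}

Let $\cK$ be the homotopy category of injective $R^{\op}$-modules, and let
$\operatorname{Mod}\cD$ be the Grothendieck category of additive functors from
$\cD^{\op}$ to abelian groups. We shall use the following two results.
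\begin{enumerate}
\item[(K1)] The category $\cK$ is compactly generated, and injective resolution
$C\mapsto\mathbf iC$ identifies $\cD$ with the subcategory of compact objects
(see \cite[Corollary 6.13]{Stovicek}). Moreover,
$\Hom_{\cK}(\mathbf iC,X)\cong h_X(C)$ (see \cite[Lemma 2.1]{Krause05}).
\item[(K2)] Every injective object of $\operatorname{Mod}\cD$ is isomorphic to
$h_X$ for some $X\in\cK$ such that $\Hom_{\cK}(W,X)\to\Hom(h_W,h_X)$ is bijective
for all $W\in\cK$ (see \cite[Theorem 1.8 and Corollary 1.9]{Krause00}).
\end{enumerate}

\section{The criterion and its consequences}\label{sec:criterion}

We first reduce closure under direct products to the existence of monomorphisms
annihilated by all F-totally acyclic complexes. We then describe the annihilated
morphisms inside $\cD$.

\subsection{Monomorphisms and direct products}

Here $R$ is right coherent, and $N,N'$ denote finitely presented $R^{\op}$-modules.

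\begin{lemma}\label{lem:efface}
An acyclic complex $Y$ of flat $R$-modules is F-totally acyclic if and only if,
for every $N$ and every $z\in\HH^n(N\otimes_RY)$, there is a monomorphism
$f:N\to N'$ with $\HH^n(f\otimes Y)(z)=0$. In this case $E\otimes_RY$ is acyclic
for every FP-injective $R^{\op}$-module $E$.
\end{lemma}

\begin{proof}
Suppose that $Y$ is F-totally acyclic. Embed $N$ into an injective module $E$,
and write $E$ as a direct limit of finitely presented modules $N_\alpha$.
The embedding factors through some $N_\alpha$, necessarily by a monomorphism.
Since $\varinjlim\HH^n(N_\alpha\otimes_RY)=0$, the class $z$ dies at a later stage.

Conversely, assume the condition and let $E$ be FP-injective. A class in
$\HH^n(E\otimes_RY)$ is the image of some $z\in\HH^n(N\otimes_RY)$ under a map
$N\to E$. This map extends along a monomorphism $N\to N'$ which kills $z$.
So the class is zero.
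\end{proof}

The next argument is of the same kind as that in \cite[Remark 4.3]{DH}.

\begin{proposition}\label{prop:uniform}
The class $\GF(R)$ is closed under direct products if and only if every $N$ admits
a monomorphism $f:N\to N'$ such that $\HH(f\otimes Y)=0$ for all F-totally acyclic
complexes $Y$.
\end{proposition}

\begin{proof}
A direct product of F-totally acyclic complexes is an acyclic complex of flat
modules, by Chase's theorem. Hence $\GF(R)$ is closed under direct products if and
only if the F-totally acyclic complexes are. The functors $\HH^n(N\otimes_R-)$
preserve direct products, so the stated condition is sufficient by
Lemma~\ref{lem:efface}.

Suppose that the condition fails for $N$. Let $f$ run through a set of
representatives of the monomorphisms $N\to N'$. After shifting, we can choose
F-totally acyclic complexes $Y_f$ and classes $z_f\in\HH^0(N\otimes_RY_f)$ such that
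$f$ does not kill $z_f$. No monomorphism $N\to N'$ kills
$(z_f)_f\in\HH^0(N\otimes_R\prod_fY_f)$. By Lemma~\ref{lem:efface},
$\prod_fY_f$ is not F-totally acyclic.
\end{proof}

\subsection{Negligible morphisms}

\begin{theorem}\label{thm:negligible}
Let $R$ be right coherent, and let $f:C\to C'$ be a morphism in $\cD$.
Consider the following conditions.
\begin{enumerate}
\item[(a)] The morphism $f$ is negligible.
\item[(b)] One has $h_X(f)=0$ for every pure injective totally acyclic complex $X$
of injective $R^{\op}$-modules.
\item[(c)] One has $\HH(f\otimes Y)=0$ for every F-totally acyclic complex $Y$.
\end{enumerate}
Then \textup{(a)}$\Leftrightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}.
If every finitely generated left ideal of $R$ is countably presented, then also
\textup{(c)}$\Rightarrow$\textup{(a)}.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Fix $X$ as in~(b). It suffices to show that the morphisms
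annihilated by $h_X$ obey (N0)--(N2). Rule (N0) is clear. Since $X$ is acyclic,
$h_X$ vanishes on perfect complexes and inverts morphisms with perfect cone.
This gives (N1). For (N2), we must show that an element $x\in h_X(C)$ is zero if
$h_X(g)(x)=0$ for every ghost $g:B\to C$.

Represent $C$ by a bounded complex of finitely presented modules. Embed each
$\coker d_C^{n-1}$ into its injective envelope $E^n$. These embeddings define a
chain map $e:C\to E$, where $E$ is the bounded complex with terms $E^n$ and zero
differential. The map $\HH(e)$ is injective. Write $e$ as a direct limit of chain
maps $e_\alpha:C\to E_\alpha$, where the $E_\alpha$ are bounded complexes of finitely
presented modules with zero differential. Each $\HH(e_\alpha)$ is injective.
Hence, in the triangle
$$
 B_\alpha\xrightarrow{\ g_\alpha\ }C\xrightarrow{\ e_\alpha\ }E_\alpha
 \longrightarrow B_\alpha[1]
$$
of $\cD$, the morphism $g_\alpha$ is a ghost.

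Put $Y=X^+$. By \eqref{eq:adjunction}, the image of $x$ in $h_{X^{++}}(C)$ is a
character $\chi$ of $\HH^0(C\otimes_RY)$. It vanishes on the image of every
$\HH^0(g_\alpha\otimes Y)$. A class killed by $\HH^0(e\otimes Y)$ is killed by some
$\HH^0(e_\alpha\otimes Y)$, and so lies in one of these images. Thus $\chi$ vanishes
on the kernel of $\HH^0(e\otimes Y)$, and it comes from a character of
$\HH^0(E\otimes_RY)$. In other words, $\chi$ lies in the image of
$h_{X^{++}}(E)\to h_{X^{++}}(C)$. Applying a homotopy retraction $X^{++}\to X$, we
find that $x$ lies in the image of $h_X(E)$. This group is zero because $X$ is
totally acyclic. Hence $x=0$.

(b)$\Rightarrow$(c). Apply~(b) to the shifts of $Y^+$ and use \eqref{eq:adjunction}.

(b)$\Rightarrow$(a). By Zorn's lemma, there is a subfunctor $t$ of
$\Hom_{\cD}(-,C')$ which is maximal among those consisting of negligible morphisms.
Put $\Phi=\Hom_{\cD}(-,C')/t$. Let $\mathcal W\subseteq\cK$ consist of all shifts of
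$\mathbf iR$ and of injective modules. We claim that no nonzero subfunctor of $\Phi$
is a subquotient of $h_W$ with $W\in\mathcal W$.

Let $t'/t$ be a subquotient of $h_W$, and let $u\in t'(B)$. If $W=E[n]$ with $E$
injective, then $h_W=\Hom_{R^{\op}}(\HH^{-n}(-),E)$ annihilates ghosts. So $ug$
belongs to $t$ for every ghost $g$ with target $B$, and $u$ is negligible by (N2).
If $W=\mathbf iR[n]$, the class of $u$ is represented by a morphism $v:B\to R[n]$.
Choose a triangle $B'\xrightarrow{s}B\xrightarrow{v}R[n]\to B'[1]$. Since $vs=0$, the
morphism $us$ belongs to $t$, and $u$ is negligible by (N1). In both cases
maximality gives $t'=t$, which proves the claim.

Let $h_X$ be an injective envelope of $\Phi$, with $X$ as in (K2). The image of a
nonzero morphism $h_W\to h_X$ would meet $\Phi$ nontrivially. Hence the claim gives
$\Hom_{\cK}(W,X)=0$ for all $W\in\mathcal W$, and $X$ is totally acyclic.
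By \eqref{eq:evaluation} and \eqref{eq:adjunction}, the morphism
$h_X\to h_{X^{++}}$ in $\operatorname{Mod}\cD$ is the embedding
$h_X(-)\to h_X(-)^{++}$. It splits because $h_X$ is injective, so $X$ is pure
injective by (K2). Now~(b) gives $h_X(f)=0$. But $h_X(f)$ sends the class of
$1_{C'}$ in $\Phi(C')$ to the class of $f$ in $\Phi(C)$. Therefore $f\in t(C)$, and
$f$ is negligible.

(c)$\Rightarrow$(a). By hypothesis, the kernel of a map $R^m\to R$ of left modules is
countably generated. The same is then true for a map $R^{(\mathbb N)}\to R$, and hence
for a map from any countably generated module to $R$. By induction, it is true for a
map from a countably generated module to $R^l$. For $B\in\cD$, the left modules
$\Hom_{\cD}(B,R[n])$ are the cohomology modules of a complex of finitely generated
free $R$-modules. They are therefore countably generated.

Suppose that $f$ is not negligible. We construct a sequence
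\begin{equation}\label{eq:tower}
 C=C_0\xleftarrow{\ g_1\ }C_1\xleftarrow{\ g_2\ }C_2\longleftarrow\cdots
\end{equation}
in $\cD$ such that no composite $fg_1\cdots g_i$ is negligible.
For odd $i$, rule (N2) allows us to choose $g_i$ to be a ghost.
For even $i$, rule (N1) allows any $g_i$ with perfect cone. Thus, given $j<i$ and
$v:C_j\to R[n]$, we may define $g_i$ by a triangle
$$
 C_i\xrightarrow{\ g_i\ }C_{i-1}\xrightarrow{\ vg_{j+1}\cdots g_{i-1}\ }R[n]
 \longrightarrow C_i[1].
$$
As soon as $C_j$ is defined, fix countable generating sets of the modules
$\Hom_{\cD}(C_j,R[n])$. By a diagonal enumeration, we can arrange that each of these
generators is used as $v$ at some even step. The transition maps are $R$-linear, so
\begin{equation}\label{eq:coghost}
 \varinjlim_i\Hom_{\cD}(C_i,R[n])=0\quad\text{for all }n\in\mathbb Z.
\end{equation}

Represent \eqref{eq:tower} by chain maps between bounded above complexes $P_i$ of
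finitely generated free $R^{\op}$-modules, and define
$$
 Y=\varinjlim_i\Hom_{R^{\op}}(P_i,R).
$$
This is a complex of flat $R$-modules. For a bounded complex $M$ of $R^{\op}$-modules,
one has $M\otimes_R\Hom_{R^{\op}}(P_i,R)\cong\Hom_{R^{\op}}(P_i,M)$. Hence there are
natural isomorphisms
$$
 \HH^n(M\otimes_RY)\cong\varinjlim_i\Hom_{\mathrm D(R^{\op})}(C_i,M[n]).
$$
The right side is zero for $M=R$ by \eqref{eq:coghost}. It is zero for an injective
module $M$ because infinitely many $g_i$ are ghosts. So $Y$ is F-totally acyclic.
Finally, $\HH^0(f\otimes Y)$ sends the class of $1_C$ to the class of $f$. The latter
is nonzero, since $fg_1\cdots g_i\ne0$ for all $i$ by (N0). Thus (c) fails.
\end{proof}

\begin{remark}\label{rmk:towers}
Let $R$ be right coherent with finitely generated left ideals countably presented.
The proof shows that $f$ is negligible if and only if the following holds: for every
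sequence \eqref{eq:tower} which contains infinitely many ghosts and satisfies
\eqref{eq:coghost}, some composite $fg_1\cdots g_i$ is zero. This is an analogue of
T-nilpotence in the sense of Bass \cite{Bass}, and $Y$ plays the role of his direct
limit of free modules.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Condition~(1) forces $R$ to be right coherent, by \cite[Proposition 4.13]{SS}.
So we may assume right coherence throughout. In particular, a commutative $R$ is then
left coherent, and the last assertion follows from the others.

$(2)\Rightarrow(3)$. Let $J=\ZZ^0X$ be pure injective, with $X$ totally acyclic.
The complex $X$ and its shifts are pure injective by Lemma~\ref{lem:pure}.
If $f:N\to N'$ is a negligible monomorphism, then $\HH\Hom_{R^{\op}}(f,X)=0$ by
Theorem~\ref{thm:negligible}. Hence $\HH(f\otimes X^+)=0$ by \eqref{eq:evaluation}.
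By Lemma~\ref{lem:efface}, $X^+$ is F-totally acyclic, and $J^+$ is one of its cycles.

$(3)\Rightarrow(1)$. If $G\in\GF(R)$, then $G^+$ is pure injective and Gorenstein
injective. So $\GF(R)$ is closed under character biduals. This implies~(1) by
\cite[Theorem 1.3, $(5)\Rightarrow(1)$]{DH}.

$(3)\Rightarrow(2)$. Since (1) holds, every finitely presented $N$ has a monomorphism
$f:N\to N'$ as in Proposition~\ref{prop:uniform}. Let $X$ be a pure injective totally
acyclic complex. All its cycles are pure injective by Lemma~\ref{lem:pure}.
By~(3), the cycles of $X^+$ are Gorenstein flat, so $X^+$ is F-totally acyclic.
Thus $\HH(f\otimes X^+)=0$, and $h_X(f)=0$ by \eqref{eq:evaluation}.
By Theorem~\ref{thm:negligible}, $f$ is negligible.

Under the hypothesis on left ideals, $(1)\Rightarrow(2)$ follows from
Proposition~\ref{prop:uniform} and the implication (c)$\Rightarrow$(a) of
Theorem~\ref{thm:negligible}.
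\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:projective}]
Suppose that Gorenstein projective modules are closed under direct products, and let
$P=\prod_iP_i$ with all $P_i$ projective. There is an exact sequence
$0\to P\to Q\to G\to0$ with $Q$ projective and $G$ Gorenstein projective. It splits,
since $\Ext_R^1(G,P)=\prod_i\Ext_R^1(G,P_i)=0$. Hence $P$ is projective, and $R$ is left
perfect and right coherent by \cite[Theorem 3.3]{Chase}.

By Theorem~\ref{thm:main}, it remains to recall why Gorenstein flat and Gorenstein
projective modules coincide over such a ring. Flat $R$-modules are projective, and so
$E^+$ is projective for every injective $R^{\op}$-module $E$. Every projective module
$P$ is a direct summand of such a module, because $P^{++}/P$ is flat. The assertion now
follows from $(E\otimes_RY)^+\cong\Hom_R(Y,E^+)$.
\end{proof}

\begin{corollary}
Let $R$ be right coherent, and suppose that it is left coherent or countable. Then every
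Gorenstein flat $R$-module is flat if and only if the identity map of every finitely
presented $R^{\op}$-module is negligible.
\end{corollary}

\begin{proof}
An acyclic complex $Y$ of flat modules has flat cycles if and only if $N\otimes_RY$ is
acyclic for all finitely presented $N$. Apply Theorem~\ref{thm:negligible} to $1_N$.
\end{proof}

\section{Artinian rings}\label{sec:artinian}

We construct triangular matrix rings whose Gorenstein modules are governed by a
prescribed module $T$ over a ring of finite weak global dimension. The use of dual
numbers for this purpose is modelled on \cite{RZ}. A related transfer for square-zero
extensions appears in \cite{DH2}.

\subsection{A triangular matrix ring}

Let $\Lambda$ be a ring, and let $k$ and $K$ be division rings. Let $C$ be a
$k$-$\Lambda$-bimodule, and let $M$ be a $\Lambda$-$K$-bimodule of finite dimension over
$K$. Put $M^*=\Hom_{K^{\op}}(M,K)$ and
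\begin{equation}\label{eq:triangular}
 R=\begin{pmatrix}k&C&0\\0&\Lambda&M\\0&0&K\end{pmatrix},
\end{equation}
where $CM=0$. Let $e_1,e_2,e_3$ be the diagonal idempotents. Let $S_1$ and $S_3$ be the
simple $R^{\op}$-modules belonging to $e_1$ and $e_3$. We regard $\Lambda^{\op}$-modules
as $R^{\op}$-modules through the projection $R\to\Lambda$.

\begin{lemma}\label{lem:triangular}
Let $\Psi=-\otimes_RY$ for a complex $Y$ of flat $R$-modules, or
$\Psi=\Hom_{R^{\op}}(-,X)$ for a complex $X$ of injective $R^{\op}$-modules.
Then $Y$ is F-totally acyclic, respectively $X$ is totally acyclic, if and only if
$\Psi$ takes $S_1$, $S_3$, $\Lambda$, $C$, $M^*$ and all injective
$\Lambda^{\op}$-modules to acyclic complexes.
\end{lemma}

\begin{proof}
The modules which $\Psi$ takes to acyclic complexes are closed under direct sums and
summands, and have the two-out-of-three property in short exact sequences.
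One has $e_3R=S_3$, and there are exact sequences
$$
 0\to S_3^{\,\dim M}\to e_2R\to\Lambda\to0,\qquad 0\to C\to e_1R\to S_1\to0.
$$
The injective $R^{\op}$-modules are the summands of the modules $I_1\oplus I_2\oplus I_3$,
where $I_i=\Hom_{(e_iRe_i)^{\op}}(Re_i,E_i)$ and $E_i$ is an injective right
$e_iRe_i$-module. The module $I_1$ is a direct sum of copies of $S_1$.
The module $I_2$ contains $E_2$, and the quotient is a direct sum of copies of $S_1$.
If $E_3=K^{(\alpha)}$, then $I_3$ contains $S_3^{(\alpha)}$ with quotient
$(M^*)^{(\alpha)}$. Both implications follow.
\end{proof}

We now specialize the data. Let $H$ be an algebra of finite weak global dimension over a
field $k$, and put $\Lambda=H[\varepsilon]/(\varepsilon^2)$. Modules over $H$ are regarded
as modules over $\Lambda$ annihilated by $\varepsilon$. Let $M$ be an $H$-$K$-bimodule of
finite dimension over $K$. Let $C_0$ be an $H^{\op}$-module, and let $C$ be the kernel of
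an epimorphism from a free $\Lambda^{\op}$-module onto $C_0$. Put
$$
 T=C_0\oplus M^*.
$$
In Lemma~\ref{lem:triangular}, the pair $C,M^*$ may then be replaced by $T$.

Let $\Pi$ be the periodic complex with term $\mathbb Z[\varepsilon]/(\varepsilon^2)$ and
differential $\varepsilon$. For a bounded complex $F$ of flat $H$-modules and a bounded
complex $J$ of injective $H^{\op}$-modules, define
$$
 Y(F)=Re_2\otimes_\Lambda(F\otimes_{\mathbb Z}\Pi),\qquad
 X(J)=\Hom_{\Lambda^{\op}}(Re_2,J\otimes_{\mathbb Z}\Pi).
$$
These are periodic complexes of flat $R$-modules and of injective $R^{\op}$-modules,
respectively. For the latter, note that $J^j\otimes_{\mathbb Z}\Pi^n\cong\Hom_{H^{\op}}(\Lambda,J^j)$.

\begin{proposition}\label{prop:realize}
With this notation, the following statements hold.
\begin{enumerate}
\item The complex $Y(F)$ is F-totally acyclic if and only if $T\otimes_HF$ is acyclic.
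\item The complex $X(J)$ is totally acyclic if and only if $\Hom_{H^{\op}}(T,J)$ is acyclic.
\item Suppose that a possibly unbounded complex $F$ of flat $H$-modules is acyclic whenever
$T\otimes_HF$ is. Then every Gorenstein flat $R$-module is flat.
\end{enumerate}
\end{proposition}

\begin{proof}
The functors $-\otimes_RY(F)$ and $\Hom_{R^{\op}}(-,X(J))$ vanish on $S_1$ and $S_3$.
Let $N$ be a $\Lambda^{\op}$-module. Their values on $N$ have finite filtrations whose
quotients are the periodic complexes with differential $\pm\varepsilon$ and term
$N\otimes_HF^j$ or $\Hom_{H^{\op}}(N,J^j)$. If $N$ is $\Lambda$ or is injective, the kernel
and the image of $\varepsilon$ on $N$ agree, so these complexes are acyclic.
If $N$ is an $H^{\op}$-module, the values are
\begin{equation}\label{eq:periodize}
 \bigoplus_{n\in\mathbb Z}(N\otimes_HF)[n]\quad\text{and}\quad
 \bigoplus_{n\in\mathbb Z}\Hom_{H^{\op}}(N,J)[n].
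\end{equation}
Thus (1) and (2) follow from Lemma~\ref{lem:triangular}.

For (3), let $Y$ be F-totally acyclic and put $F=H\otimes_RY$. The complex
$T\otimes_HF=T\otimes_RY$ is acyclic by Lemma~\ref{lem:triangular}, so $F$ is acyclic.
Its cycles are flat, since $H$ has finite weak global dimension. Hence $N\otimes_RY$ is
acyclic for every $H^{\op}$-module $N$. Every $R^{\op}$-module has a finite filtration whose
quotients are $H^{\op}$-modules or direct sums of copies of $S_1$ or $S_3$. Therefore $Y$
remains acyclic after tensoring with any module, and its cycles are flat.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:artinian}}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:artinian}(1)}]
By a theorem of Cohn, there are division rings $D\subseteq L$ such that $L$ has finite
dimension as a left $D$-module and infinite dimension as a right $D$-module
(see \cite{Cohn66} and \cite[Section 5.9]{Cohn95}). Let $k$ be their prime field, and put
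$$
 H=\begin{pmatrix}D&L\\0&L\end{pmatrix},\qquad
 M=\begin{pmatrix}L\\L\end{pmatrix},\qquad K=L,\qquad C=C_0=0.
$$
The ring $H$ is hereditary and artinian on both sides, and $M$ has finite length on both
sides. So the ring $R$ in \eqref{eq:triangular} is left and right artinian.

Let $P_1$ and $P_2$ be the rows of $H$, and let $\Omega$ be the kernel of the multiplication
map $L\otimes_DL\to L$. The module $T=M^*$ is the row $(L\ \ L)$, and it has the projective
resolution
$$
 0\longrightarrow\Omega\otimes_LP_2\longrightarrow L\otimes_DP_1\longrightarrow T
 \longrightarrow0.
$$
Let $V$ be a left $L$-module with a $D$-submodule $U$. The projection $V\to V/U$ defines an
$H$-module $[U,V]$ with components $V/U$ and $V$. Its Tor groups with $T$ are the kernel and
the cokernel of
$$
 \Omega\otimes_LV=\ker(L\otimes_DV\to V)\longrightarrow L\otimes_D(V/U).
$$
They both vanish exactly when $\ker(L\otimes_DV\to V)$ and $L\otimes_DU$ are complementary
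in $L\otimes_DV$. This means that $L\otimes_DU\to V$ is bijective.

The condition holds for $[D,L]$. It fails for
$[D,L]^{\mathbb N}=[D^{\mathbb N},L^{\mathbb N}]$. Indeed, the coordinates of an element in the
image of $L\otimes_DD^{\mathbb N}\to L^{\mathbb N}$ span a finite-dimensional right
$D$-subspace of $L$. Let $F$ be a finite projective resolution of $[D,L]$.
By Proposition~\ref{prop:realize}(1), $Y(F)$ is F-totally acyclic, whereas the periodic
acyclic complex $Y(F)^{\mathbb N}=Y(F^{\mathbb N})$ is not. Hence the cycle $G$ of $Y(F)$ is
Gorenstein flat, and $G^{\mathbb N}$ has infinite Gorenstein flat dimension.
The module $G$ is Gorenstein projective by the proof of Corollary~\ref{cor:projective}.

The ring $R^{\op}$ is again of the form \eqref{eq:triangular}, with $\Lambda^{\op}$ in the
middle, $M$ in the place of $C$, and $0$ in the place of $M$. Apply
Lemma~\ref{lem:triangular} to it. An injective $\Lambda$-module $E$ is a direct summand of
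$\Hom_H(\Lambda,E)\cong\Lambda\otimes_HE$, and so has projective dimension at most one over
$\Lambda$. The condition on injective modules in the lemma thus follows from the condition on
$\Lambda$. The remaining test modules are finitely presented, and tensoring with them preserves
direct products. Hence $\GF(R^{\op})$ is closed under direct products.
\end{proof}

For the second ring, we use a system of operators which exists on a space of power series but
cannot act locally finitely. We encode it by an algebra with three simple modules, in the manner
of Neeman, Ranicki and Schofield \cite{NRS}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:artinian}(2)}]
Let $k=\mathbb Q$, $K=k(x)$ and $Z=k[[t]]$. We write $k$-linear operators on $Z$ on the right.
Let $\tau$ be multiplication by $t$, and let $\theta$ be the substitution $t\mapsto2t$.
The spaces $Z$ and $Z/k[t]$ have the same dimension. So there is a surjective operator $b$ on $Z$
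with kernel $k[t]$. Let $c$ be a section of $b$. Since $\tau$ acts bijectively on $Z/k[t]$, there
is an invertible operator $u$ with $\tau b=bu$. Thus
\begin{equation}\label{eq:relations}
 \tau\theta=2\theta\tau,\qquad cb=1,\qquad\tau b=bu.
\end{equation}
Let $W$ be the $k$-span of $1,\tau,\theta^{\pm1},b,c,u^{\pm1}$, and let $W^2$ be the span of the
products of two elements of $W$. Then
$$
 H=\begin{pmatrix}k&W&W^2\\0&k&W\\0&0&k\end{pmatrix}
$$
is a finite-dimensional algebra of global dimension at most two. Let $P_1,P_2,P_3$ be its rows.
Left multiplication by $w\in W$ gives maps $P_3\to P_2$ and $P_2\to P_1$, which are injective for
$w=1$. Let $C_0$ be the direct sum of the cokernels of these two injections. For
$w\in\{\tau,\theta\}$, define a $K$-$H$-bimodule $T_w$ by the exact sequence
$$
 0\longrightarrow K\otimes_kP_3\xrightarrow{\ x\otimes1-1\otimes w\ }K\otimes_kP_2
 \longrightarrow T_w\longrightarrow0.
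$$
Put $M=\Hom_K(T_\tau\oplus T_\theta,K)$, so that $T=C_0\oplus T_\tau\oplus T_\theta$.
Choose $C$ finite-dimensional. Then the ring $R$ in \eqref{eq:triangular} is countable and right
artinian.

We first show that Gorenstein flat $R$-modules are projective. Let $F$ be a complex of flat
$H$-modules with $T\otimes_HF$ acyclic. Fix $n$, and put $V_i=P_i\otimes_H\HH^n(F)$.
Since $C_0\otimes_HF$ is acyclic, the element $1\in W$ induces isomorphisms $V_3\to V_2\to V_1$.
Use them to identify the three spaces with one space $V$. As $1\cdot w=w\cdot1$ in $W^2$, each
$w\in W$ induces a single operator on $V$, acting on the left. These operators satisfy
\eqref{eq:relations}, and $\theta$ and $u$ are invertible.

For $w\in\{\tau,\theta\}$, acyclicity of $T_w\otimes_HF$ shows that $x-w$ is surjective on
$K\otimes_kV$. Its cokernel is $K\otimes_{k[x]}V$, where $x$ acts on $V$ as $w$.
Hence $\tau$ and $\theta$ act locally finitely on $V$. By the first relation in
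\eqref{eq:relations}, the finite-dimensional space $k[\tau]k[\theta]v$ is invariant under $\tau$
and $\theta$ for each $v\in V$. On this space $\tau$ is similar to $2\tau$, and is therefore
nilpotent. So $\tau$ is locally nilpotent on $V$. On the other hand, $c\tau^mb=u^m$ is invertible
for every $m$. It follows that $V=0$, and $F$ is acyclic. By Proposition~\ref{prop:realize}(3),
Gorenstein flat $R$-modules are flat. They are projective because $R$ is semiprimary.

We next construct $G$. Let $\widetilde Z$ be the $H^{\op}$-module of rows $(Z\ \ Z\ \ Z)$.
The element $1\in W$ acts bijectively in both positions, so
$\Ext_{H^{\op}}^i(C_0,\widetilde Z)=0$ for all $i\ge0$. The groups
$\Ext_{H^{\op}}^i(T_w,\widetilde Z)$ for $i=0,1$ are the kernel and the cokernel of the operator
$$
 \partial_w:\Hom_k(K,Z)\longrightarrow\Hom_k(K,Z),\qquad
 (\partial_w\varphi)(a)=\varphi(ax)-\varphi(a)w.
$$
Write $\varphi=\sum_{m\ge0}\varphi_mt^m$ with $\varphi_m\in\Hom_k(K,k)$, and put $\varphi_{-1}=0$.
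Then
$$
 (\partial_\theta\varphi)_m(a)=\varphi_m(a(x-2^m)),\qquad
 (\partial_\tau\varphi)_m(a)=\varphi_m(ax)-\varphi_{m-1}(a).
$$
Both operators are bijective. Let $J$ be a finite injective resolution of $\widetilde Z$.
By Proposition~\ref{prop:realize}(2), $X(J)$ is totally acyclic. Let $G$ be its cycle.

Now replace $Z$ by $Z^{(\mathbb N)}$. Choose $\psi\in\Hom_k(K,Z^{(\mathbb N)})$ such that
$\psi(x^{-i-1})$ is the $i$th unit vector for every $i\ge0$. If $\psi=\partial_\tau\varphi$, then
$$
 \varphi(1)=\sum_{i<m}\psi(x^{-i-1})t^i+\varphi(x^{-m})t^m\quad\text{for all }m.
$$
So every coordinate of $\varphi(1)$ is nonzero, which is impossible. Hence
$\Ext^1_{H^{\op}}(T,\widetilde Z^{(\mathbb N)})\ne0$. By Proposition~\ref{prop:realize}(2), the
periodic acyclic complex $X(J)^{(\mathbb N)}=X(J^{(\mathbb N)})$ is not totally acyclic.
Therefore $G^{(\mathbb N)}$ has infinite Gorenstein injective dimension.
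\end{proof}

The same construction shows that the hypothesis on left ideals in Theorem~\ref{thm:main} is needed.

\begin{proposition}\label{prop:boolean}
There is a right coherent ring which satisfies condition~\textup{(1)} of Theorem~\ref{thm:main},
but not conditions~\textup{(2)} and~\textup{(3)}.
\end{proposition}

\begin{proof}
Let $k=K=\mathbb F_2$, let $H$ be a nonzero atomless Boolean ring, and let $M=0$.
Put $C_0=\bigoplus_{\mathfrak m}H/\mathfrak m$, where $\mathfrak m$ runs over all maximal ideals.
The ring $\Lambda$ is coherent and $C$ is contained in a free $\Lambda$-module. So the finitely
generated submodules of $C$ are finitely presented. Every proper submodule of $e_1R$ lies in $C$.
Hence $R$ is right coherent.

Since $H/\mathfrak m=H_{\mathfrak m}$, Proposition~\ref{prop:realize}(3) applies. Thus Gorenstein
flat $R$-modules are flat, and (1) holds. Let $J$ be the injective envelope of the $H$-module $H$.
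It has zero socle, so $X(J)$ is totally acyclic. Its cycle $G=\Hom_{\Lambda}(Re_2,J)$ is a direct
summand of a character module, because $J$ is. So $G$ is pure injective.
By \eqref{eq:periodize}, $\Hom_{R^{\op}}(H,X(J))$ is not acyclic. As $H$ is a finitely presented
$R^{\op}$-module, \eqref{eq:evaluation} shows that $H\otimes_RX(J)^+$ is not acyclic.
Hence $G^+$ is not flat, and therefore not Gorenstein flat.
\end{proof}

\section{Commutative coherent rings}\label{sec:commutative}

All rings in this section are commutative. We use without comment that a directed union of
noetherian rings with flat inclusions is coherent.

\subsection{Polynomial rings}

A noetherian ring is Gorenstein if and only if every acyclic complex of flat modules over it is
F-totally acyclic (see \cite[Theorem 4.27]{MS} and \cite{CK}).

\begin{proof}[{\bf Proof of Theorem~\ref{thm:commutative}(1)}]
Put $B_n=B[x_1,\ldots,x_n]$ and $R=\bigcup_nB_n$. Suppose that $B$ is Gorenstein.
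Let $Y$ be an acyclic complex of flat $R$-modules and $E$ an injective $R$-module.
Over the Gorenstein ring $B_n$, the terms of $Y$ are flat and $E$ is injective.
Hence $E\otimes_RY=\varinjlim_nE\otimes_{B_n}Y$ is acyclic. Thus all acyclic complexes of flat
$R$-modules are F-totally acyclic, and they are closed under direct products.

Suppose that $B$ is not Gorenstein. There are an acyclic complex $Y_0$ of flat $B$-modules, an
injective $B$-module $E_0$, and a finitely generated submodule $N_0\subseteq E_0$ such that
$\HH^0(N_0\otimes_BY_0)\to\HH^0(E_0\otimes_BY_0)$ is nonzero. We show that $N=N_0\otimes_BR$
violates the condition in Proposition~\ref{prop:uniform}.

Let $f:N\to N'$ be a monomorphism with $N'$ finitely presented. Then $f=f_n\otimes_{B_n}R$ for some
$n$ and some $B_n$-linear monomorphism $f_n:N_0\otimes_BB_n\to N_n'$. Let $Q_m$ be the Koszul complex
over $R$ on $x_{n+1},\ldots,x_{n+m}$, and put
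$$
 Q=\bigcup_mQ_m,\qquad Y=Q\otimes_BY_0.
$$
Then $Y$ is a complex of flat $R$-modules. Over $B_n$, the complex $Q$ is a free resolution of $B_n$,
and hence is homotopy equivalent to $B_n$. It follows that $Y$ is acyclic and that
$\HH(f\otimes_RY)\cong\HH(f_n\otimes_BY_0)$. The inclusion $N_0\to E_0$ extends along the $B$-linear
monomorphism $N_0\to N_0\otimes_BB_n\to N_n'$. Therefore $\HH^0(f\otimes_RY)\ne0$.

It remains to check that $Y$ is F-totally acyclic. Let $E$ be an injective $R$-module.
By self-duality of the Koszul complex, the only cohomology of $E\otimes_RQ_m$ is
$\Hom_R(R/(x_{n+1},\ldots,x_{n+m}),E)$, in degree $-m$. This module and the terms of
$E\otimes_RQ_m$ are injective over $B$. So this bounded complex is homotopy equivalent over $B$ to a
module in degree $-m$. Consequently, $E\otimes_RQ_m\to E\otimes_RQ_{m+1}$ is null-homotopic over $B$.
Hence $E\otimes_RY=\varinjlim_m(E\otimes_RQ_m)\otimes_BY_0$ is acyclic.
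\end{proof}

\subsection{Trees and cardinals}

Fix $k=\mathbb F_2$ and $A=k[y,z]/(y,z)^2$.

\begin{lemma}\label{lem:A}
Every F-totally acyclic complex $Y$ over $A[x_1,\ldots,x_n]$ has flat cycles.
\end{lemma}

\begin{proof}
Put $S=k[x_1,\ldots,x_n]$ and $E=\Hom_k(A,k)$. The module $E\otimes_kS\cong\Hom_S(A\otimes_kS,S)$ has
finite injective dimension over $A\otimes_kS$. Hence $E\otimes_AY$ is acyclic. The first syzygy of $E$
over $A$ is $k^3$, so $k\otimes_AY$ is acyclic. This is a complex of flat modules over the regular ring
$S$, so it remains acyclic after tensoring with any $S$-module. Every module over $A\otimes_kS$ is an
extension of two $S$-modules, and the assertion follows.
\end{proof}

\begin{lemma}\label{lem:stalks}
Let $R$ be coherent, and let $(\mathfrak a_\sigma)$ be a family of ideals generated by idempotents such
that every maximal ideal contains some $\mathfrak a_\sigma$. Put $R_\sigma=R/\mathfrak a_\sigma$.
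\begin{enumerate}
\item A complex $Y$ of flat $R$-modules is F-totally acyclic if and only if each
$R_\sigma\otimes_RY$ is F-totally acyclic over $R_\sigma$.
\item A complex of flat $R_\sigma$-modules is F-totally acyclic over $R_\sigma$ if and only if it is so
over $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $R_\sigma$ is a direct limit of direct summands of $R$, hence flat. So injective
$R_\sigma$-modules are injective over $R$, and $R_\sigma\otimes_R-$ preserves F-total acyclicity.
Let $E$ be an injective $R$-module. Then $R_\sigma\otimes_RE$ is a direct limit of injective
$R$-modules. It is therefore FP-injective over $R$, and hence over $R_\sigma$. If $R_\sigma\otimes_RY$
is F-totally acyclic over $R_\sigma$, then $R_\sigma\otimes_R(E\otimes_RY)$ is acyclic by
Lemma~\ref{lem:efface}. This proves (2). It also proves (1), since every localization at a maximal ideal
factors through some $R_\sigma$.
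\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:commutative}(2)}]
Let $\mathcal T$ be a nonempty tree of finite sequences of natural numbers. Define $R_{\mathcal T}$ to be
the $A$-algebra with generators $e_s,x_s$ for $s\in\mathcal T$ and relations
$$
 e_s^2=e_s,\qquad e_sx_s=x_s,\qquad e_se_t=0\ \text{ if $s$ and $t$ are incomparable}.
$$
For a chain $\sigma\subseteq\mathcal T$, put $R_\sigma=A[x_s\mid s\in\sigma]$. The generators and relations
indexed by a finite subset $\mathcal T_0$ define the product of the rings $R_\sigma$ over the chains
$\sigma\subseteq\mathcal T_0$, including the empty one. Enlarging $\mathcal T_0$ gives a flat inclusion.
So $R_{\mathcal T}$ is coherent and countably infinite.

For every chain $\sigma$, the ring $R_\sigma$ is the quotient of $R_{\mathcal T}$ by the idempotents
$1-e_s$ with $s\in\sigma$ and $e_s$ with $s\notin\sigma$. A maximal ideal $\mathfrak m$ contains these
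idempotents for $\sigma=\{s:e_s\notin\mathfrak m\}$. Thus Lemma~\ref{lem:stalks} applies.

If $\mathcal T$ is well founded, all chains are finite. By Lemmas~\ref{lem:A} and~\ref{lem:stalks}(1),
Gorenstein flat $R_{\mathcal T}$-modules are then flat, and so are closed under direct products.
If $\mathcal T$ has an infinite chain $\sigma$, then the F-totally acyclic complexes over $R_\sigma$ are
not closed under direct products, by Theorem~\ref{thm:commutative}(1). The same is true over
$R_{\mathcal T}$, by Lemma~\ref{lem:stalks}(2). Hence $\GF(R_{\mathcal T})$ is closed under direct products
if and only if $\mathcal T$ is well founded.

The ring $R_{\mathcal T}$ is the quotient of a fixed countable polynomial ring by an ideal which depends on
$\mathcal T$ in a Borel way. So $\mathcal T\mapsto R_{\mathcal T}$ gives a Borel map into the space of ring
structures on $\mathbb N$. The well-founded trees do not form a Borel set, whereas the models on $\mathbb N$
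of a sentence of $\mathcal L_{\omega_1\omega}$ do (see \cite[27.1 and 16.7]{Kechris}).
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:commutative}(3)}]
Put $\Gamma=A\otimes_kA$, and identify $A$ with $A\otimes1$. Give the ordinal $\kappa+1$ its order topology.
Let $R$ be the ring of locally constant functions $r:\kappa+1\to\Gamma$ with $r(\kappa)\in A$.
It has cardinality $\kappa$. It is coherent, being a directed union of rings $\Gamma^n\times A$ with flat
inclusions. Lemma~\ref{lem:stalks} applies to the kernels of the evaluation maps. The quotient is $\Gamma$
at each $\beta<\kappa$, and is $A$ at $\kappa$.

For $\alpha<\kappa$, let $e_\alpha$ be the characteristic function of $[0,\alpha]$. These idempotents generate
the kernel of evaluation at $\kappa$. By Lemmas~\ref{lem:A} and~\ref{lem:stalks}, an acyclic complex $Y$ of
flat $R$-modules is F-totally acyclic if and only if it has the following two properties.
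\begin{enumerate}
\item[(i)] The complex $\Hom_k(\Gamma,k)\otimes_\Gamma e_\alpha Y$ is acyclic for every $\alpha<\kappa$.
\item[(ii)] Every class in $\HH(k\otimes_AY)$ is fixed by some $e_\alpha$.
\end{enumerate}
The tensor products here commute with direct products. So (i) is preserved by all direct products.
Since $\kappa$ is regular, (ii) is preserved by direct products with fewer than $\kappa$ factors.

There is a periodic F-totally acyclic complex $U$ over $\Gamma$ such that $\Hom_k(A,k)\otimes_AU$ is not
acyclic (see \cite[Lemma 3.2 and (3.1)]{DH}, which builds on \cite{KMOT}). Since $\Hom_k(A,k)$ has finite
length, $k\otimes_AU$ is not acyclic either. Choose a nonzero class $\zeta\in\HH^0(k\otimes_AU)$.
For $\beta<\kappa$, let $U_\beta$ be $U$ with $R$ acting through evaluation at $\beta$. It is F-totally
acyclic over $R$ by Lemma~\ref{lem:stalks}(2). The class $(\zeta)_\beta$ in
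$\HH^0(k\otimes_A\prod_{\beta<\kappa}U_\beta)$ is fixed by no $e_\alpha$. Hence this product violates (ii),
and its cycle is a direct product of $\kappa$ Gorenstein flat modules which is not Gorenstein flat.
\end{proof}

\end{document}
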